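\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\id}{\mathrm{id}}

\title[Isotropy of unitary involutions via a trace form]
{Isotropy of unitary involutions\\ via a generic trace form}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A unitary involution which is isotropic over every splitting field of the
underlying algebra is isotropic over an odd degree extension of the base field.
We give a short elementary proof of this theorem of Karpenko and Zhykhovich,
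valid in every characteristic.
It rests on the trace form of a generic symmetric element and on counting zeros
and poles of functions on a curve.
The same argument covers orthogonal and symplectic involutions in
characteristic not $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a central simple algebra over a field $K$ and let $\tau$ be a
{\em unitary} involution on $A$, so that $K$ is a separable quadratic extension
of the field $F$ of its $\tau$-fixed elements.
The {\em Unitary Isotropy Theorem} of N.~Karpenko and M.~Zhykhovich
\cite[Theorem 6.1]{KZ} asserts, for $\Char F\ne2$, that isotropy of $\tau$ over
all splitting fields of $A$ forces its isotropy over a finite extension of $F$
of odd degree.
The purpose of this note is to give an elementary proof, which needs no
assumption on the characteristic (Theorem \ref{main}).

Our terminology is that of \cite{KMRT}.
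Given a field extension $M/F$, we put $K_M:=K\otimes_FM$, $A_M:=A\otimes_FM$,
and $\tau_M:=\tau\otimes\id$.
We call $M$ a {\em splitting field} if $K_M$ is a field and $A_M$ is a matrix
algebra over $K_M$.
{\em Isotropy} of $\tau$ means that $\tau(I)\cdot I=0$ for a right ideal
$I\ne0$.
Equivalently, $\tau(z)z=0$ for a non-zero $z\in A$ (take $I=zA$).

The orthogonal version of the theorem is due to Karpenko \cite{K}.
In an appendix to that paper, J.-P.~Tignol deduced the symplectic version and
the unitary version for algebras of exponent $2$.
Arbitrary exponent was reached in \cite{KZ}.
For recent results on quadratic pairs and symplectic involutions, see
\cite[Theorems 3.1 and 3.2]{BDQ}.
The odd degree extension cannot always be omitted, as shown by R.~Parimala,
R.~Sridharan, and V.~Suresh \cite{PSS}.
When it can be omitted is a separate problem, not addressed here; see the
survey \cite{BQ} and the recent paper \cite{N26}.

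The only earlier proof of the full unitary theorem known to us is the one in
\cite{KZ}.
It is an induction on the index of $A$, and it uses motivic decompositions,
incompressibility of Weil transfers of generalized Severi--Brauer varieties,
Chow rings of unitary grassmannians, and Steenrod operations.
None of these appears below.

Here is the plan.
The equation $\tau(x)x=0$ is a system of quadratic equations over $F$:
$$
q_{s_i}(x):=\Trd\big(\tau(x)\,x\,s_i\big)=0,\qquad i=1,\dots,r,
$$
where $s_1,\dots,s_r$ is a basis of the space of symmetric elements.
The generic linear combination $\sum t_iq_{s_i}$ of these forms is the form
$q_s$ attached to the generic symmetric element $s=\sum t_is_i$.
Now $s$ generates a splitting field $L$, and $q_s$ is a transfer of a hermitian
form with adjoint involution $\tau_L$.
So $q_s$ is isotropic as soon as $\tau_L$ is (Section \ref{trace}).
Finally, any system of quadratic forms whose generic linear combination is
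isotropic has a common zero over an odd degree extension
(Section \ref{systems}).
The two steps are put together in Section \ref{theorem}.

The principle used in the last step belongs to J.-L.~Colliot-Th\'el\`ene and
M.~Levine \cite[Th\'eor\`eme 3]{CTL}.
It is their version for zero-cycles of the theorem of M.~Amer \cite{Amer} and
A.~Brumer \cite{Brumer} on pairs of quadratic forms.
We prove the case we need from scratch, recasting their degree count in terms
of valuations.
The other ingredients are familiar as well.
For trace forms twisted by a symmetric element see \cite[\S11]{KMRT}, for the
transfer see \cite{Scharlau}, and for the study of hermitian forms through
systems of quadratic forms see \cite{N18}.
What we believe to be new is the observation that connects them: the generic
member of the system $\tau(x)x=0$ is a transfer from a splitting field.

\section{Odd degree zeros of systems of quadratic forms}
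\label{systems}

Quadratic forms are allowed to be degenerate or even zero, and a form keeps its
name after a scalar extension.
A {\em zero} of a form is a {\em non-zero} vector on which it vanishes.

Let $k$ be a field and $M$ a finite extension of the rational function field
$k(t)$.
Each place $P$ of $M/k$ has a normalized discrete valuation $\ord_P$, trivial
on $k$, and a residue field $k(P)$ of finite degree $\deg P$ over $k$.
We put $\ord_P0:=\infty$.
For any $a\in M^\times$, almost all $\ord_Pa$ vanish, and
\begin{equation}
\label{degree}
\sum_P\ord_Pa\cdot\deg P=0,\qquad
\sum_P\min(0,\ord_Pt)\cdot\deg P=-[M:k(t)].
\end{equation}
That is, a principal divisor has degree $0$, and the divisor of poles of $t$
has degree $[M:k(t)]$; see \cite[Theorem 1.4.11]{St}.
No separability is required.
(In \cite{St}, $k$ is taken to be algebraically closed in $M$.
This is harmless: replacing $k$ by its algebraic closure $k_0$ in $M$ divides
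$[M:k(t)]$ and every $\deg P$ by $[k_0:k]$.)

\begin{lemma}[{cf. \cite[Th\'eor\`eme 1]{CTL}}]
\label{pencil}
Let $f,g$ be quadratic forms in $m$ variables over $k$.
Assume that $[M:k(t)]$ is odd and that $v\in M^m$ is a zero of $f+tg$.
Then $f$ and $g$ have a common zero $w$ over a finite odd degree extension of
$k$, such that moreover $q(w)=0$ for every quadratic form $q$ over $k$ with
$q(v)=0$.
\end{lemma}

\begin{proof}
For each place $P$, let $c_P$ be a coordinate of $v$ of the smallest order at
$P$, and put $\mu_P:=\ord_Pc_P$.
Almost all $\mu_P$ are $0$.
The coordinates of $v/c_P$ are integral at $P$ and one of them is $1$, so their
residues form a non-zero vector $v_P\in k(P)^m$.
If $q$ is a quadratic form over $k$, then $q(v_P)$ is the residue of
$q(v)/c_P^2$.
Thus
\begin{equation}
\label{residue}
\ord_Pq(v)\geq2\mu_P,\quad
\text{and }\ q(v_P)=0\ \text{ if the inequality is strict.}
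\end{equation}
In particular, $q(v)=0$ implies $q(v_P)=0$.
It remains to find a place $P$ of odd degree with $f(v_P)=g(v_P)=0$, and to
take $w:=v_P$.

If $g(v)=0$, then $f(v)=0$ too, and any place of odd degree will do.
There is one by the second formula of (\ref{degree}).

If $g(v)\ne0$, we use $f(v)=-tg(v)$ to write
\begin{align*}
d_P&:=\min\big(\ord_Pf(v),\,\ord_Pg(v)\big)-2\mu_P\\
&\phantom{:}=\ord_Pg(v)+\min(0,\ord_Pt)-2\mu_P.
\end{align*}
By (\ref{degree}), the integer
$$
\sum_Pd_P\deg P=-[M:k(t)]-2\sum_P\mu_P\deg P
$$
is odd.
So there is a place $P$ for which both $d_P$ and $\deg P$ are odd.
As $d_P\geq0$ by (\ref{residue}), we have $d_P>0$, and (\ref{residue}) gives
$f(v_P)=g(v_P)=0$.
\end{proof}

\begin{prop}[{cf. \cite[Th\'eor\`eme 3]{CTL}}]
\label{generic}
Let $q_1,\dots,q_r$ be quadratic forms on a finite-dimensional vector space
over a field $F$, and let $t_1,\dots,t_r$ be independent variables.
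If $t_1q_1+\dots+t_rq_r$ has a zero over $F(t_1,\dots,t_r)$, then
$q_1,\dots,q_r$ have a common zero over a finite odd degree extension of $F$.
\end{prop}

\begin{proof}
Put $F_i:=F(t_1,\dots,t_i)$ and $f_i:=t_1q_1+\dots+t_iq_i$, so that $F_0=F$ and
$f_0=0$.
We claim that for each $i=r,\dots,0$, the forms $f_i,q_{i+1},\dots,q_r$ have a
common zero over a finite odd degree extension of $F_i$.
For $i=r$ this holds by assumption.
To go from $i$ to $i-1$, apply Lemma \ref{pencil} with $k=F_{i-1}$, $t=t_i$,
$f=f_{i-1}$, and $g=q_i$; its last clause takes care of $q_{i+1},\dots,q_r$.
The case $i=0$ is the proposition.
\end{proof}

\section{Trace form of a generic symmetric element}
\label{trace}

Let $K/F$, $A$, and $\tau$ be as in the Introduction, and let $n:=\deg A$.
We use the following basic facts (see \cite[\S\S1--2]{KMRT}).
The reduced trace $\Trd\colon A\to K$ commutes with $\tau$ and with scalar
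extension, and the $K$-bilinear form $(x,y)\mapsto\Trd(xy)$ is symmetric and
non-degenerate.
A subfield of $A$ of degree $n$ over $K$ splits the $K$-algebra $A$.
If $S\subset A$ is the $F$-space of symmetric (i.e., $\tau$-fixed) elements,
then, by Galois descent, the multiplication map
\begin{equation}
\label{descent}
K\otimes_FS\to A
\end{equation}
is bijective.

For $s\in S$ and $x,y\in A$, we put
$$
b_s(x,y):=\Trd\big(\tau(x)\,y\,s\big),\qquad q_s(x):=b_s(x,x).
$$
The map $b_s$ is $F$-bilinear, and $\tau(q_s(x))=\Trd(s\,\tau(x)\,x)=q_s(x)$.
Hence $q_s$ takes values in $F$ and is a quadratic form on the $F$-vector space
$A$.
It depends linearly on $s$, and its scalar extensions are given by the same
formula.

\begin{lemma}
\label{transfer}
Let $s\in S$ be such that the subalgebra $L:=F[s]\subset A$ and the algebra
$K_L$ are fields.
If $\tau_L$ is isotropic, then $q_s$ has a zero over $F$.
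\end{lemma}

\begin{proof}
As $L$ is commutative, the rule $(a\otimes l)*x:=axl$ makes $A$ a left module
over $A_L=A\otimes_FL$.
This module is faithful, because the ring $A_L=A\otimes_KK_L$ is simple.
Every $l\in L$ is symmetric and commutes with $s$, so that
$$
b_s(axl,y)=\Trd\big(l\,\tau(x)\tau(a)\,y\,s\big)
=\Trd\big(\tau(x)\tau(a)\,y\,l\,s\big)=b_s\big(x,\tau(a)yl\big).
$$
By additivity, $b_s(z*x,y)=b_s(x,\tau_L(z)*y)$ for all $z\in A_L$ and
$x,y\in A$.

Take a non-zero $z\in A_L$ with $\tau_L(z)z=0$.
By faithfulness, $z*x\ne0$ for some $x\in A$, and
\[
q_s(z*x)=b_s\big(x,(\tau_L(z)z)*x\big)=0.\qedhere
\]
\end{proof}

We now fix an $F$-basis $s_1,\dots,s_r$ of $S$.
By (\ref{descent}), it is also a $K$-basis of $A$, and $r=n^2$.
For the rest of the paper,
$$
E:=F(t_1,\dots,t_r),\qquad s:=t_1s_1+\dots+t_rs_r\in A_E,\qquad
L:=E[s]\subset A_E,
$$
where $t_1,\dots,t_r$ are independent variables.
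Note that $\tau_E$ is a unitary involution on the central simple algebra $A_E$
over the field $K_E=K(t_1,\dots,t_r)$, and that $s$ is symmetric.

\begin{lemma}
\label{splitting}
The algebra $L$ is a field, and it is a splitting field of $A$.
\end{lemma}

\begin{proof}
We first recall why a generic element generates a maximal subfield.
Over an algebraic closure of $K$ and after an invertible linear change of
variables, the polynomial $\Nrd(s)\in K[t_1,\dots,t_r]$ becomes the determinant
of the generic $n\times n$ matrix.
It is therefore irreducible.
Write $1=\sum e_is_i$ with $e_i\in F$.
The reduced characteristic polynomial $\chi(T)=\Nrd(T-s)$ of $s$ is the image
of $\Nrd(s)$ under the automorphism $t_i\mapsto e_iT-t_i$, $T\mapsto T$ of the
$K$-algebra $K[t_1,\dots,t_r,T]$.
So $\chi$ is irreducible in this ring and, by Gauss's lemma, in $K_E[T]$.
Consequently $K_E[s]$ is a subfield of $A_E$ of degree $n$ over $K_E$.

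Since $L\subset S\otimes_FE$, the bijectivity of (\ref{descent}) shows that the
multiplication map $K\otimes_FL\to A_E$ is injective.
Its image is the field $K_E[s]$.
Thus $K_L$ is a field, and so is the finite-dimensional $E$-subalgebra
$L\subset K_L$.
Finally, the algebra $A_L=A\otimes_KK_L\simeq A_E\otimes_{K_E}K_E[s]$ is split.
\end{proof}

\section{Unitary isotropy theorem}
\label{theorem}

We keep the notation of Section \ref{trace}.
The characteristic of $F$ is arbitrary.

\begin{thm}[{\bf Unitary Isotropy Theorem}]
\label{main}
Suppose that $\tau_M$ is isotropic for every field extension $M/F$ for which
$K_M$ is a field and the $K_M$-algebra $A_M$ is split.
Then there is a finite field extension $F'/F$ of odd degree such that
$\tau_{F'}$ is isotropic.
\end{thm}

\begin{proof}
By Lemma \ref{splitting}, the hypothesis applies to $M=L$, so $\tau_L$ is
isotropic.
By Lemma \ref{transfer}, used for $(A_E,\tau_E)$ over the base field $E$, the
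form
$$
q_s=t_1q_{s_1}+\dots+t_rq_{s_r}
$$
has a zero over $E$.
Proposition \ref{generic} now provides a finite odd degree extension $F'/F$ and
a non-zero $w\in A_{F'}$ with
$$
\Trd\big(\tau_{F'}(w)\,w\,s_i\big)=q_{s_i}(w)=0\qquad\text{for }i=1,\dots,r.
$$
The elements $s_i$ form a basis of $A_{F'}$ over the field $K_{F'}$, and the
form $(x,y)\mapsto\Trd(xy)$ is non-degenerate.
Therefore $\tau_{F'}(w)w=0$.
\end{proof}

The proof in \cite{KZ} uses the hypothesis for a single splitting field, the
one in condition (2) below.
Our argument yields this form of the theorem too, along with a criterion in
terms of one explicit quadratic form.

\begin{cor}
\label{criterion}
Let $X$ be the Weil transfer from $K$ to $F$ of the Severi--Brauer variety of a
central simple $K$-algebra Brauer-equivalent to $A$.
The following conditions are equivalent:
\begin{enumerate}
\item $\tau$ is isotropic over every splitting field of $A$;
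\item $\tau$ is isotropic over $F(X)$;
\item the quadratic form $q_s$ has a zero over $E$;
\item $\tau$ is isotropic over a finite odd degree extension of $F$.
\end{enumerate}
\end{cor}

\begin{proof}
(1)$\Rightarrow$(2) holds because $F(X)$ is a splitting field.

(2)$\Rightarrow$(3)
By Lemma \ref{splitting}, $X_L$ is the Weil transfer of a projective space.
So the field $L(X)\supset F(X)$ is purely transcendental over the infinite
field $L$.
A non-zero solution of $\tau(z)z=0$ over $L(X)$ specializes to a non-zero
solution over $L$, and Lemma \ref{transfer} applies.

(3)$\Rightarrow$(4) was shown in the proof of Theorem \ref{main}.

(4)$\Rightarrow$(1) is a well-known consequence of Springer's theorem, by which
a quadratic form with a zero over an odd degree extension has a zero over the
base field \cite[Corollary 18.5]{EKM}.
Indeed, let $\tau_{F'}$ be isotropic with $[F':F]$ odd, and let $M$ be a
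splitting field.
Then $\tau_M$ is adjoint to a $K_M/M$-hermitian form $h$.
The odd-dimensional $M$-algebra $F'\otimes_FM$ has a residue field $M'$ of odd
degree over $M$.
As $\tau_{M'}$ is isotropic, the quadratic form $x\mapsto h(x,x)$ has a zero
over $M'$, hence over $M$.
So $\tau_M$ is isotropic.
\end{proof}

\begin{rem}[{\bf Involutions of the first kind}]
Let $\Char F\ne2$ and let $\tau$ be an orthogonal or symplectic involution on a
central simple $F$-algebra $A$ of degree $n$.
Put $K:=F$ and define $S$, its basis $s_1,\dots,s_r$, and $E$, $s$, $L$, $q_s$
as before.
Lemma \ref{transfer} holds with the same proof.
So does the last step of the proof of Theorem \ref{main}: the element
$\tau_{F'}(w)w$ is symmetric, and $\Trd(xy)$ is non-degenerate on $S$, because
$A$ is the orthogonal sum of $S$ and the space of skew-symmetric elements.

Only Lemma \ref{splitting} has to be adapted.
For orthogonal $\tau$, use the irreducibility of the determinant of the generic
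{\em symmetric} matrix.
It shows in the same way that $L$ is a field of degree $n$ over $E$, so that
$A_L$ is split.
For symplectic $\tau$, the element $s$ is a root of its pfaffian characteristic
polynomial \cite[\S2]{KMRT}, which has degree $n/2$ and is irreducible because
the generic pfaffian is.
So $L$ is a field of degree $n/2$ over $E$, and $A_L$ is Brauer-equivalent to
the centralizer of $L$ in $A_E$, a quaternion $L$-algebra.

We thus recover the theorems of Karpenko and Tignol \cite{K}: an orthogonal
(resp.\ symplectic) involution which is isotropic over every extension where
the index of $A$ is $1$ (resp.\ at most $2$) is isotropic over a finite odd
degree extension of $F$.
\end{rem}

\end{document}
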